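\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\inv}{\mathsf{inv}}
\newcommand{\coinv}{\mathsf{coinv}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\RTT}{\mathsf{RTT}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\h}{\widehat{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the tiered tree formula for Theta operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

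\begin{document}

\begin{abstract}
In \cite{DILRV}, D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd show that $\Theta_{e_{1^n}}e_1|_{t=1}$ enumerates rooted fully tiered trees by inversions. We give a short proof of this theorem, based on the Macdonald Cauchy identity and one $q$-difference equation. The argument does not depend on the sizes of the tiers, so it also proves their conjectured formula for $\Theta_{e_\alpha}e_1|_{t=1}$, as well as its symmetric version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Tiered trees} are trees whose vertices carry a level and a label, in such a way that the two increase together along each edge. They were introduced in \cite{DGGS}, and they are tied to the Kac polynomials of certain quivers \cite{GLR}. The \emph{Theta operators} $\Theta_f$ come from the theory of Macdonald polynomials, where they were defined in \cite{DIV} in order to refine the Delta conjecture.

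The two subjects were connected in \cite{DILRV}. The main theorem of that paper is the case $\alpha=(1^n)$ of the following statement, whose notation is explained in Sections~\ref{sec:sf} and~\ref{sec:comb}.

\begin{theorem}\label{thm:main}
For every composition $\alpha$,
\[ \left.\Theta_{e_\alpha}e_1\right\rvert_{t=1}=\sum_{T\in\RTT(\alpha)}q^{\inv(T)}x^T. \]
\end{theorem}

The proof for $\alpha=(1^n)$ in \cite[Theorem~4.5]{DILRV} iterates the Macdonald Pieri rule to obtain a sum over standard tableaux, converts it into a sum over row-strict tableaux, and cancels terms to obtain a recursion. It then reaches the trees through two theorems of \cite{GLR} on Kac polynomials and a theorem of Gessel \cite{Ges} on Tutte polynomials. The general case is \cite[Conjecture~6.1]{DILRV}, and to our knowledge it had not been proved. (It is distinct from the Theta conjecture on decorated Dyck paths proved in \cite{DIIP}.)

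In this paper we prove Theorem~\ref{thm:main} without tableaux, Pieri rules, quivers or Tutte polynomials. We show that both sides are coefficients of $(q-1)\log Z$ for one explicit series $Z$. For the trees, this holds because a $q$-difference equation for $Z$ telescopes into the recursion that removes the root. For the Theta operators, it holds because at $t=1$ the coefficients in the Cauchy expansion become those of the logarithm. We quote only three textbook facts, namely \eqref{eq:cauchy}, \eqref{eq:t=1} and \eqref{eq:macmahon} below.

Several ingredients have precedents. Iraci and Romero \cite[Section~4]{IR} use the Cauchy expansion at $t=1$ to obtain elementary basis expansions, and our Lemma~\ref{lem:limit} is their computation; it is also \cite[Lemma~3.2]{HT}. Haglund and Tewari \cite{HT} show that $\Theta_{p_k}|_{t=1}$ is a derivation, and deduce a formula in terms of Macdonald cumulants, of which our Proposition~\ref{prop:log} is a close relative. Combined with Do{\l}\k{e}ga's formula for cumulants \cite{Dol}, their work offers another route to Tutte polynomials when $\alpha=(1^n)$. They also expand $\Theta_{e_\alpha}e_1|_{t=1}$ in LLT polynomials, and point out that this does not recover the tiered tree formula. On the combinatorial side, counting trees by a quotient of $q$-shifted series goes back to Mallows and Riordan \cite{MR}. Up to normalisation, $Z$ is the generating series of a symmetric quiver, and such quotients are related to forests by Engel and Reineke \cite{ER}. The one-vertex analogue of our argument by a difference equation appears in \cite[Section~2]{Rei}. Our contribution is to recognise the specialised Cauchy kernel as a series of this type, and to observe that telescoping produces exactly the statistic $\inv$.

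Sections~\ref{sec:sf} and~\ref{sec:comb} contain the definitions. We enumerate the trees in Section~\ref{sec:trees}, and we complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:theta}. Section~\ref{sec:more}, which is not needed for that proof, treats the symmetric version of the conjecture.

\section{Symmetric functions}\label{sec:sf}

We work in the algebra $\Lambda$ of symmetric functions in $X=x_1+x_2+\cdots$ over $\Q(q,t)$, with plethystic notation as in \cite{Hag}. Put $M\coloneqq(1-q)(1-t)$ and $f^\ast\coloneqq f[X/M]$. Put also
\[ (q;q)_k\coloneqq\prod_{i=1}^k(1-q^i),\qquad \varphi_k\coloneqq\prod_{i=1}^k(q^i-1). \]
For any finite family $\beta$ of nonnegative integers, we write $e_\beta\coloneqq\prod_i e_{\beta_i}$, $\varphi_\beta\coloneqq\prod_i\varphi_{\beta_i}$ and $x^\beta\coloneqq\prod_i x_i^{\beta_i}$. The coefficient of a monomial $m$ in a series $f$ is denoted by $[m]f$.

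Let $\Ht_\mu$ be the modified Macdonald polynomials. Writing $a,l,a',l'$ for the arm, leg, co-arm and co-leg of a cell of $\mu$, set
\[ \Pi_\mu\coloneqq\prod_{\mu/(1)}(1-q^{a'}t^{l'}),\qquad w_\mu\coloneqq\prod_{\mu}(q^{a}-t^{l+1})(t^{l}-q^{a+1}), \]
where the products run over cells.

\begin{definition}[\cite{DIV}]
Let $\mathbf{\Pi}$ be the linear operator with $\mathbf{\Pi}\Ht_\mu=\Pi_\mu\Ht_\mu$. For $f\in\Lambda$, and $F\in\Lambda$ without constant term, the \emph{Theta operator} is given by $\Theta_fF\coloneqq\mathbf{\Pi}(f^\ast\cdot\mathbf{\Pi}^{-1}F)$.
\end{definition}

Since $e_1=\Ht_{(1)}$ is fixed by $\mathbf{\Pi}$ and equals $Me_1^\ast$, we have
\begin{equation}\label{eq:theta}
\Theta_{e_\alpha}e_1=M\mathbf{\Pi}\,e_{(1,\alpha)}^\ast .
\end{equation}

We need two properties of the Macdonald polynomials (see \cite{GH} and \cite[Chapter~2]{Hag}). The first is the Cauchy identity $e_n[XY/M]=\sum_{\mu\vdash n}\Ht_\mu[X]\Ht_\mu[Y]/w_\mu$. For $Y=y_0+\dots+y_r$, summing it over $n$ gives
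\begin{equation}\label{eq:cauchy}
\sum_{\gamma\in\N^{r+1}}y^\gamma e_\gamma^\ast=\sum_{\mu}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu}.
\end{equation}
The second is that $\Ht_\mu$ has no pole at $t=1$, and
\begin{equation}\label{eq:t=1}
\left.\Ht_\mu\right\rvert_{t=1}=\prod_i\h_{\mu_i},\qquad\text{where}\quad \h_n\coloneqq(q;q)_n\,h_n\!\left[\frac{X}{1-q}\right]=\sum_{|\beta|=n}\frac{\varphi_n}{\varphi_\beta}\,x^\beta .
\end{equation}

Finally, a \emph{coinversion} of a word $u$ is a pair of positions $i<j$ with $u_i<u_j$. Let $W(\beta)$ be the set of words with $\beta_j$ letters equal to $j$ for every $j$. MacMahon's formula (\cite[Proposition~1.7.1]{Sta}, applied to the reversed words) states that
\begin{equation}\label{eq:macmahon}
\sum_{u\in W(\beta)}q^{\coinv(u)}=\frac{\varphi_{|\beta|}}{\varphi_\beta}.
\end{equation}

\section{Combinatorial definitions}\label{sec:comb}

All trees are finite and rooted, and are taken up to isomorphisms preserving the root and the data attached to the vertices. The parent of a non-root vertex $u$ is denoted by $p(u)$, and a vertex is not a descendant of itself.

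\begin{definition}[\cite{DILRV}]\label{def:rtt}
Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a composition. Consider a tree in which each vertex $v$ has a \emph{level} $\lv(v)\in\{0,\dots,r\}$ and a \emph{label} $w(v)\in\N_+$. Call $u$ and $v$ \emph{compatible} if $(\lv(u)-\lv(v))(w(u)-w(v))>0$. The tree is a \emph{rooted $\alpha$-tree} if
\begin{enumerate}
\item level $0$ consists of the root, and level $i$ has $\alpha_i$ vertices for $1\le i\le r$;
\item adjacent vertices are compatible;
\item no two children of a vertex have both the same level and the same label.
\end{enumerate}
These trees form the set $\RTT(\alpha)$, and we put $x^T\coloneqq\prod_v x_{w(v)}$. The statistic $\inv(T)$ counts the pairs $(u,v)$ of non-root vertices such that $v$ is a descendant of $u$, $v$ is compatible with $p(u)$, and either $w(v)<w(u)$, or $w(v)=w(u)$ and $\lv(v)>\lv(u)$.
\end{definition}

This statistic extends the $\kappa$-inversions of \cite{Ges}.

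\begin{example}
Take $\alpha=(1,1)$, and read the labels from level $0$ to level $2$. The word $123$ supports three trees, of which only the path $1-3-2$ has an inversion. Each of the words $132$, $213$, $112$ and $122$ supports one tree, without inversions, and no other relative order of the labels supports any. So the right hand side of Theorem~\ref{thm:main} is $m_{21}+(q+4)m_{111}$.
\end{example}

The definition becomes simpler if the level and the label are merged into a single colour.

\begin{definition}
Let $G$ be a finite simple graph on a totally ordered set $(C,\prec)$ of \emph{colours}, and let $N(c)$ be the set of neighbours of $c$. A \emph{$G$-tree} is a tree whose vertices have colours $\col(v)\in C$, such that the children of any vertex $v$ have distinct colours, all lying in $N(\col(v))$. For a $G$-tree $T$, let $\inv(T)$ count the pairs $(u,v)$ of non-root vertices such that $v$ is a descendant of $u$ and
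\[ \col(v)\in N(\col(p(u))),\qquad \col(v)\prec\col(u). \]
\end{definition}

\begin{remark}\label{rem:grid}
Let $G_{r,s}$ be the graph on $\{0,\dots,r\}\times\{1,\dots,s\}$ in which $(i,j)$ and $(i',j')$ are adjacent when $(i-i')(j-j')>0$. Order its colours by increasing $j$, breaking ties by decreasing $i$. Under $\col=(\lv,w)$, the rooted $\alpha$-trees with labels at most $s$ are exactly the $G_{r,s}$-trees satisfying Definition~\ref{def:rtt}~(1), and the two definitions of $\inv$ agree.
\end{remark}

\section{Trees and a \texorpdfstring{$q$}{q}-difference equation}\label{sec:trees}

In this section we enumerate $G$-trees for an arbitrary graph $G$. We work in the ring of power series over $\Q(q)$ in variables $z_c$, $c\in C$. For $S\subseteq C$, let $\tau_S$ be the automorphism that replaces $z_c$ by $qz_c$ for all $c\in S$, and write $\tau_c\coloneqq\tau_{\{c\}}$.

\begin{definition}
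For $A\in\N^C$, let $Q(A)\coloneqq\sum A_cA_d$, summed over the edges $\{c,d\}$ of $G$. Set
\[ Z=Z_G\coloneqq\sum_{A\in\N^C}\frac{q^{Q(A)}}{\varphi_A}\,z^A,\qquad F_c\coloneqq\sum_T q^{\inv(T)}\prod_{v\neq\text{root}}z_{\col(v)}, \]
where $T$ runs over the $G$-trees whose root has colour $c$.
\end{definition}

\begin{proposition}\label{prop:trees}
For every colour $c$,
\[ F_c=\frac{\tau_{N(c)}Z}{Z}\qquad\text{and}\qquad\frac{\tau_cZ}{Z}=1+z_cF_c. \]
\end{proposition}

\begin{proof}
Raising $A_c$ from $k-1$ to $k$ multiplies $\varphi_A$ by $q^k-1$, and adds $\sum_{d\in N(c)}A_d$ to $Q(A)$. Comparing coefficients therefore gives the difference equation
\begin{equation}\label{eq:diff}
\tau_cZ-Z=z_c\,\tau_{N(c)}Z.
\end{equation}
With $R_c\coloneqq(\tau_{N(c)}Z)/Z$, this reads $(\tau_cZ)/Z=1+z_cR_c$. It remains to show that $R_c=F_c$.

For $d\in N(c)$, let $S(c,d)\coloneqq\{b\in N(c)\mid b\prec d\}$. Shifting the variables of $N(c)$ one at a time, in increasing order, we get the telescoping product
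\begin{equation}\label{eq:rec}
R_c=\prod_{d\in N(c)}\tau_{S(c,d)}\!\left(\frac{\tau_dZ}{Z}\right)=\prod_{d\in N(c)}\left(1+z_d\,\tau_{S(c,d)}R_d\right).
\end{equation}

The $F_c$ satisfy the same equations. Indeed, a $G$-tree with root of colour $c$ is obtained by choosing, for each $d\in N(c)$, either nothing, or a $G$-tree with root $u$ of colour $d$ to attach below the root. The inversions are those of the attached trees, together with the pairs $(u,v)$ in which $u$ is a child of the root, say of colour $d$, and $v$ is a descendant of $u$ with colour in $S(c,d)$. The operator $\tau_{S(c,d)}$ records exactly these pairs, so $F_c=\prod_{d\in N(c)}(1+z_d\,\tau_{S(c,d)}F_d)$.

The system \eqref{eq:rec} determines the terms of each degree from those of lower degree. It thus has only one solution, and $R_c=F_c$.
\end{proof}

\begin{corollary}\label{cor:log}
If $A\in\N^C$ has $A_c=1$, then
\[ [z^A]\,(q-1)\log Z=\sum_Tq^{\inv(T)}, \]
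summed over the $G$-trees with root of colour $c$ and with $A_d$ vertices of colour $d$ for every $d$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:trees}, $\tau_c\log Z-\log Z=\log(1+z_cF_c)$, which is congruent to $z_cF_c$ modulo $z_c^2$. Take the coefficient of $z^A$.
\end{proof}

\section{An identity for Theta operators}\label{sec:theta}

We now find the same logarithm on the algebraic side. Let $Y=y_0+\dots+y_r$, and set
\[ g_n\coloneqq\frac{\h_n[X]\,\h_n[Y]}{\varphi_n},\qquad K\coloneqq1+\sum_{n\ge1}g_n. \]

\subsection{The Cauchy identity at \texorpdfstring{$t=1$}{t=1}}

\begin{lemma}[cf.\ \cite{IR,HT}]\label{lem:limit}
If $\mu$ has $\ell\ge1$ parts, of which $m_k$ are equal to $k$, then
\[ \left.\frac{M\Pi_\mu}{w_\mu}\right\rvert_{t=1}=\frac{(-1)^{\ell-1}(\ell-1)!}{\prod_km_k!}\cdot\frac{q-1}{\varphi_\mu}. \]
\end{lemma}

\begin{proof}
The factors of $M\Pi_\mu$ that vanish at $t=1$ are $1-t$ and those with $a'=0$, and their product is $(1-t)(t;t)_{\ell-1}$. Those of $w_\mu$ are the factors $q^a-t^{l+1}$ with $a=0$, and their product is $\prod_k(t;t)_{m_k}$. Each product has $\ell$ factors, and their quotient tends to $(\ell-1)!/\prod_km_k!$. In the other factors we can set $t=1$. This leaves $1-q$ from $M$ and, for each row of length $k$,
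\[ \frac{\prod_{a'=1}^{k-1}(1-q^{a'})}{\prod_{a=1}^{k-1}(q^a-1)\prod_{a=0}^{k-1}(1-q^{a+1})}=-\frac{1}{\varphi_k}.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:log}
For every nonzero $\gamma\in\N^{r+1}$, we have $\left.M\mathbf{\Pi}e_\gamma^\ast\right\rvert_{t=1}=[y^\gamma]\,(q-1)\log K$.
\end{proposition}

\begin{proof}
Remove the constant term from \eqref{eq:cauchy} and apply $M\mathbf{\Pi}$ in the variables $X$. By \eqref{eq:t=1} and Lemma~\ref{lem:limit}, every term on the right can be evaluated at $t=1$, and we get
\begin{equation}\label{eq:log}
\sum_{\gamma\neq0}y^\gamma\left.M\mathbf{\Pi}e_\gamma^\ast\right\rvert_{t=1}=(q-1)\sum_{\mu\neq\varnothing}\frac{(-1)^{\ell-1}(\ell-1)!}{\prod_km_k!}\prod_kg_k^{m_k}.
\end{equation}
By the multinomial theorem, the last sum is $\sum_{\ell\ge1}(-1)^{\ell-1}(K-1)^\ell/\ell=\log K$.
\end{proof}

\subsection{The main identity}

From now on we set $x_j=0$ for $j>s$. Since $s$ is arbitrary, nothing is lost. The exponent vectors $A$ for the graph $G_{r,s}$ are matrices, with rows indexed by levels and columns by labels.

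\begin{lemma}\label{lem:kernel}
The substitution $z_{(i,j)}=y_ix_j$ turns $Z_{G_{r,s}}$ into $K$.
\end{lemma}

\begin{proof}
Fix $\beta\in\N^s$ and $\gamma\in\N^{r+1}$ with the same sum $n$. Cut each word of $W(\beta)$ into consecutive blocks of lengths $\gamma_0,\dots,\gamma_r$, and let $A_{ij}$ be the number of letters $j$ in block $i$. The number of coinversions between different blocks is $\sum_{i<i',\,j<j'}A_{ij}A_{i'j'}=Q(A)$. Applying \eqref{eq:macmahon} to the whole word and to each block gives
\[ \frac{\varphi_n}{\varphi_\beta}=\sum_Aq^{Q(A)}\,\frac{\varphi_\gamma}{\varphi_A}, \]
where $A$ runs over the matrices with row sums $\gamma$ and column sums $\beta$. After division by $\varphi_\gamma$, the left hand side is $[x^\beta y^\gamma]K$ by \eqref{eq:t=1}, and the right hand side is the corresponding coefficient of the specialised $Z_{G_{r,s}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
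By \eqref{eq:theta}, Proposition~\ref{prop:log} and Lemma~\ref{lem:kernel},
\[ \left.\Theta_{e_\alpha}e_1\right\rvert_{t=1}=\sum_A\Big([z^A]\,(q-1)\log Z_{G_{r,s}}\Big)\prod_{i,j}x_j^{A_{ij}}, \]
summed over the matrices $A$ with row sums $(1,\alpha_1,\dots,\alpha_r)$. Row $0$ of such a matrix has a single nonzero entry, $A_c=1$. By Corollary~\ref{cor:log}, the term indexed by $A$ is the sum of $q^{\inv(T)}x^T$ over the $G_{r,s}$-trees with colour multiplicities $A$ that are rooted at their only vertex of level $0$. As $A$ varies, these are the trees of $\RTT(\alpha)$ with labels at most $s$, by Remark~\ref{rem:grid}.
\end{proof}

\section{Consequences and open problems}\label{sec:more}

Theorem~\ref{thm:main} shows that the enumerator of $\RTT(\alpha)$ does not depend on the order of the parts of $\alpha$, a question left open in \cite[Remark~6.2]{DILRV}. Its coefficient of $x_1x_2\cdots x_{|\alpha|+1}$ is the Hilbert series formula \cite[Theorem~4.6]{DILRV}.

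The same tools prove the symmetric conjecture \cite[Conjecture~6.4]{DILRV}, whose case $q=0$ is due to Caraceni and Iraci \cite{CI}. Define $\RTT_0(\alpha)$ as in Definition~\ref{def:rtt}, except that the root has label $0$, and put $x_0=1$. Let $\Delta_{e_1}$ be the linear operator that multiplies $\Ht_\mu$ by $B_\mu\coloneqq\sum q^{a'}t^{l'}$, summed over the cells of $\mu$.

\begin{theorem}
For every nonempty composition $\alpha=(\alpha_1,\dots,\alpha_r)$,
\[ \left.\Delta_{e_1}M\mathbf{\Pi}e_\alpha^\ast\right\rvert_{t=1}=\sum_{T\in\RTT_0(\alpha)}q^{\inv(T)}x^T. \]
\end{theorem}

\begin{proof}
Set $y_0=0$. Inserting $\Delta_{e_1}$ in the proof of \eqref{eq:log} multiplies the term indexed by $\mu$ by $B_\mu|_{t=1}=\sum_km_k(q^k-1)/(q-1)$. Treating the $g_k$ as indeterminates, the left hand side of the theorem is therefore the coefficient of $y_1^{\alpha_1}\cdots y_r^{\alpha_r}$ in
\[ \sum_{k\ge1}(q^k-1)\,g_k\frac{\partial}{\partial g_k}\log K=\frac{K|_{Y\to qY}}{K}-1. \]
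Now replace the colours of level $0$ in $G_{r,s}$ by a single colour $o=(0,0)$, adjacent to all the others. For this graph, Proposition~\ref{prop:trees} gives $F_o=(\tau_{N(o)}Z)/Z$. Put $z_o=0$ and $z_{(i,j)}=y_ix_j$ for $i\ge1$. Then $F_o$ enumerates the trees of the sets $\RTT_0(\alpha)$ with labels at most $s$, with $y_i$ marking the vertices of level $i$. By Lemma~\ref{lem:kernel}, $(\tau_{N(o)}Z)/Z$ becomes $(K|_{Y\to qY})/K$.
\end{proof}

Our argument relies on the factorisation \eqref{eq:t=1}, which is special to $t=1$. It does not address the problem of finding a $t$-statistic on $\RTT(\alpha)$, posed in \cite[Problem~6.5]{DILRV}.

\end{document}
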